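\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\title{A short proof of amenable absorption for the radial masa}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand\norm[1]{\left\lVert#1\right\rVert}
\newcommand\cH{\mathcal{H}}
\newtheorem{thm}{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\maketitle

\begin{abstract}
We give a short, self-contained proof of Wen's theorem that the radial masa $C$ of a free group factor contains every amenable subalgebra whose intersection with $C$ is diffuse. The proof uses one central state and the powers of one isometry.
\end{abstract}

\section*{Introduction}

Amenable von Neumann algebras were classified by Connes \cite{connes}, but it remains a delicate matter to locate them inside a given II$_1$ factor. The first explicit maximal amenable subalgebra was found by Popa \cite{popa}, who settled a problem of Kadison by proving that the generator masa of a free group factor is one. His method, known as the \textit{asymptotic orthogonality property} (AOP), is an analysis of central sequences. Houdayer \cite{houdayer} refined it to show that a free factor $M_1$ of $M_1*M_2$ absorbs every amenable subalgebra that meets it in a diffuse algebra.

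A second method, based on central states, was introduced by Boutonnet and Carderi \cite{BC}. Ozawa \cite{ozawa} used it to give a very short proof of Houdayer's theorem in the tracial case. It has since been applied to amalgamated free products \cite{BH} and to hyperbolically embedded subgroups \cite{ACFI}. In these applications the subalgebra comes from a subgroup or from a free product decomposition.

The radial masa is not presented in either way. Let $M=L(\mathbb{F}_N)$ with $2\leq N<\infty$, let $u_g$ be the canonical unitaries, and put $\omega_n=\sum_{|g|=n}u_g$. The \textit{radial masa} is $C=\{\omega_1\}''$. It is maximal abelian by Pytlik \cite{pytlik}, singular by R\u{a}dulescu \cite{radulescu}, and maximal amenable by Cameron, Fang, Ravichandran and White \cite{CFRW}. The purpose of this note is to give a new proof of the following stronger statement.

\begin{thm*}[Wen \cite{wen}]
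Let $2\leq N<\infty$ and let $C$ be the radial masa of $M=L(\mathbb{F}_N)$. If $Q\subset M$ is an amenable von Neumann subalgebra and $Q\cap C$ is diffuse, then $Q\subset C$.
\end{thm*}

We know of three earlier routes to this result. Wen proves a strong form of the AOP by comparing two Riesz bases of $L^2(M)\ominus L^2(C)$. He relies on R\u{a}dulescu's computations, on the combinatorial estimates of \cite{CFRW}, on the singularity of $C$, and on the strong solidity of $M$ \cite{OP}. Secondly, the theorem follows from \cite{CFRW} together with the Peterson--Thom conjecture \cite{PT}, which has been proved by means of 1-bounded entropy and strong convergence of random matrices \cite{hayes,belinschi,bordenave}. Finally, Shlyakhtenko \cite[Section 8]{shlyakhtenko} has recently shown, by methods arising from the solution of the free group factor isomorphism problem, that $C$ is freely complemented in $M$. This reduces the theorem to \cite{houdayer} or \cite{ozawa}.

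The proof below uses none of these results, not even the fact that $C$ is maximal abelian. We realize the regular representation on a free orbit in the boundary of $\mathbb{F}_N$. There $\omega_1$ is a scalar multiple of $V+V^*$ for an isometry $V$, and we look at the projections $P_n=V^nV^{*n}$. The compression of $C$ by $1-P_n$ is finite-dimensional, and this forces a $Q$-central state to be supported on $P_n$. On the other hand, the compression by $P_n$ asymptotically identifies group elements of equal length. Hence the Fourier coefficients of each element of $Q$ depend only on the length.

Several ingredients are borrowed. The way we use a central state is that of Boutonnet and Carderi \cite[proof of Theorem A]{BC}; see also \cite{ozawa,BH}. The operators $\ell_s$ below are the Cuntz--Krieger generators of the boundary crossed product \cite{spielberg}. Splitting $u_g$ according to the amount of cancellation goes back to Haagerup \cite{haagerup}, and the operator that erases a letter appears in \cite{PS}. The projections $1-P_n$ take the place of the cut-offs along R\u{a}dulescu's basis in \cite{CFRW,wen}, and Lemma~\ref{lem:radial} is an operator form of the equidistribution of end letters of long words used in \cite{SS,CFRW}. Our contribution is the observation that, with this choice of projections, a one-sided norm estimate replaces the whole bimodule analysis.

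\section*{Proof of the Theorem}

Subalgebras are unital von Neumann subalgebras. We use amenability in the form of injectivity \cite{connes}: if $Q$ is amenable and $M\subset B(\cH)$, then every unital completely positive map $M\to Q$ extends to a unital completely positive map $B(\cH)\to Q$.

We begin with a general criterion, modelled on \cite{BC}.

\begin{prop}\label{prop:criterion}
Let $M\subset B(\cH)$ be a von Neumann algebra with a faithful normal tracial state $\tau$, and let $A\subset M$ be a subalgebra. Suppose that $(P_n)_{n\geq1}$ are projections in $B(\cH)$ such that
\begin{enumerate}[(i)]
\item the vector space $(1-P_n)A(1-P_n)$ is finite-dimensional for each $n$;
\item the elements $y\in M\ominus A$ with $\lim_n\norm{P_nyP_n}=0$ span a dense subspace of $L^2(M)\ominus L^2(A)$.
\end{enumerate}
Then $A$ contains every amenable subalgebra $Q\subset M$ for which $Q\cap A$ is diffuse.
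\end{prop}

\begin{proof}
Extend the trace-preserving conditional expectation $M\to Q$ to a unital completely positive map $\Phi:B(\cH)\to Q$. As $\Phi$ fixes $Q$ pointwise, it is $Q$-bimodular. So the state $\varphi=\tau\circ\Phi$ satisfies
\[
\varphi|_M=\tau,\qquad \varphi(xT)=\varphi(Tx)\quad\text{for } x\in Q,\ T\in B(\cH).
\]

Fix $n$ and put $F=1-P_n$. We claim that $\varphi(F)=0$. If $p\in A$ is a projection and $\tau(p)\to0$, then $FpF\to0$ weakly, hence in norm by (i). Given $\epsilon>0$, the diffuse algebra $Q\cap A$ therefore contains projections $p_1,\dots,p_m$ with sum $1$ such that $\norm{p_iFp_i}=\norm{Fp_iF}\leq\epsilon$ for all $i$. Thus $p_iFp_i\leq\epsilon p_i$, and
\[
\varphi(F)=\sum_i\varphi(p_iF)=\sum_i\varphi(p_iFp_i)\leq\epsilon\sum_i\varphi(p_i)=\epsilon .
\]
This proves the claim.

By the Cauchy--Schwarz inequality, it follows that $\varphi(T)=\varphi(TP_n)=\varphi(P_nT)$ for all $T\in B(\cH)$. For $x\in Q$ and $y\in M$ we obtain
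\[
\tau(x^*y)=\varphi(x^*yP_n)=\varphi(yP_nx^*)=\varphi(P_nyP_nx^*),
\]
so that $|\tau(x^*y)|\leq\norm{x}\norm{P_nyP_n}$ for every $n$. By (ii), $x$ is orthogonal to $L^2(M)\ominus L^2(A)$. Hence $x\in A$.
\end{proof}

It remains to find such projections for the radial masa. From now on $\Gamma=\mathbb{F}_N$, $M=L(\Gamma)$ and $K=2N-1\geq3$. A \textit{letter} is one of the $2N$ free generators and their inverses.

The group $\Gamma$ acts on the infinite reduced words by left multiplication followed by cancellation. Fix an infinite reduced word $w_0$ that is not eventually periodic, for instance $abab^2ab^3\cdots$ with $a,b$ distinct generators, and let $X=\Gamma w_0$. The stabilizer of $w_0$ is trivial. Indeed, given $g\in\Gamma$, write $g=g_1g_2^{-1}$, where $w_0=g_2w$ and $gw_0=g_1w$ without cancellation. If $gw_0=w_0$, then $|g_1|=|g_2|$, since $w$ is not periodic, and so $g_1=g_2$. We may thus identify $\ell^2(\Gamma)$ with $\cH=\ell^2(X)$, on which $M$ acts by $u_g\delta_w=\delta_{gw}$.

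For a letter $s$, let $e_s$ be the projection onto the closed span of the words of $X$ that begin with $s$, and put $\ell_s=e_su_s$. Then $\ell_s\delta_w=\delta_{sw}$ if $w$ does not begin with $s^{-1}$, and $\ell_s\delta_w=0$ otherwise. The adjoint $\ell_s^*$ erases an initial letter $s$ and kills all other words. Consequently
\begin{equation}\label{eq:letters}
u_s=\ell_s+\ell_{s^{-1}}^*,\qquad \ell_s^*\ell_s=1-e_{s^{-1}},\qquad \ell_s^*\ell_t=0\quad(s\neq t).
\end{equation}
Let $S=\sum_s\ell_s$, so that $S^*$ erases the first letter of every word. Since $\sum_se_s=1$ and $e_sS=\ell_s$, the relations \eqref{eq:letters} give
\begin{equation}\label{eq:S}
\omega_1=S+S^*,\qquad S^*S=K,\qquad S^*e_sS=1-e_{s^{-1}}.
\end{equation}
In particular $V=K^{-1/2}S$ is an isometry. We set
\[
P_n=V^nV^{*n},\qquad n\geq1 .
\]
The range of $P_n$ consists of the functions in $\ell^2(X)$ that do not depend on the first $n$ letters. The next two lemmas correspond to the two hypotheses of Proposition~\ref{prop:criterion}.

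\begin{lem}\label{lem:finite}
The space $(1-P_n)C(1-P_n)$ has dimension at most $n^2$.
\end{lem}

\begin{proof}
Put $F=1-P_n$. Since $\omega_1=\sqrt K\,(V+V^*)$ and $V^*V=1$, every polynomial in $\omega_1$ is a linear combination of the operators $V^iV^{*j}$ with $i,j\geq0$. Since $FV^n=0$, we have $FV^iV^{*j}F=0$ unless $i,j<n$. The span of the remaining $n^2$ operators $FV^iV^{*j}F$ is weakly closed, and the polynomials in $\omega_1$ are weakly dense in $C$. So this span contains $FCF$.
\end{proof}

\begin{lem}\label{lem:radial}
If $g,h\in\Gamma$ have the same length $k$, then for all $n\geq k$,
\[
\norm{P_n(u_g-u_h)P_n}\leq 2k\,K^{k/2-n}.
\]
\end{lem}

\begin{proof}
We may assume $k\geq1$. Write $g=s_1\cdots s_k$ in reduced form and expand $u_g=u_{s_1}\cdots u_{s_k}$ using \eqref{eq:letters}. As $\ell^*_{s_j^{-1}}\ell_{s_{j+1}}=0$ for $1\leq j<k$, we are left with
\[
u_g=\sum_{j=0}^k\ell_{s_1}\cdots\ell_{s_j}\,\ell^*_{s_{j+1}^{-1}}\cdots\ell^*_{s_k^{-1}} .
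\]
Prefixing a nonempty reduced word, when this is allowed, and then erasing it changes nothing. Applied to the words $s_1\cdots s_j$ and $s_k^{-1}\cdots s_{j+1}^{-1}$, this says that
\[
S^{*j}\ell_{s_1}\cdots\ell_{s_j}=1-e_{s_j^{-1}},\qquad
S^{*(k-j)}\ell_{s_k^{-1}}\cdots\ell_{s_{j+1}^{-1}}=1-e_{s_{j+1}} .
\]
These formulas hold for all $0\leq j\leq k$ if we read $e_{s_0^{-1}}$ and $e_{s_{k+1}}$ as $0$. Take the adjoint of the second one, and note that $e_{s_j^{-1}}e_{s_{j+1}}=0$ because $g$ is reduced. We get
\[
S^{*k}u_gS^k=\sum_{j=0}^kS^{*(k-j)}\bigl(1-e_{s_j^{-1}}-e_{s_{j+1}}\bigr)S^j .
\]
Now subtract the same formula for $h$. The terms $S^{*(k-j)}S^j$ cancel, so $S^{*k}(u_g-u_h)S^k$ is a sum of $2k$ operators of the form $S^{*(k-j)}(e_s-e_t)S^j$, where $s,t$ are letters and $0\leq j\leq k$. It follows that $S^{*n}(u_g-u_h)S^n$ is a sum of $2k$ operators of the form
\begin{equation}\label{eq:term}
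S^{*(k-j)}\Bigl(S^{*(n-k)}(e_s-e_t)S^{n-k}\Bigr)S^j .
\end{equation}
By \eqref{eq:S},
\[
S^*(e_s-e_t)S=e_{t^{-1}}-e_{s^{-1}} .
\]
Iterating, we see that the middle factor of \eqref{eq:term} is again a difference of two projections, and so has norm at most $1$. Since $\norm S=K^{1/2}$, each operator \eqref{eq:term} has norm at most $K^{k/2}$. Therefore
\[
\norm{P_n(u_g-u_h)P_n}=K^{-n}\norm{S^{*n}(u_g-u_h)S^n}\leq 2k\,K^{k/2-n}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of the Theorem]
We have $\omega_0=1$, $\omega_1^2=\omega_2+2N$, and $\omega_1\omega_n=\omega_{n+1}+K\omega_{n-1}$ for $n\geq2$. So the $\omega_n$ span the algebra of polynomials in $\omega_1$, and $L^2(C)$ is the space of functions in $\ell^2(\Gamma)$ that depend only on the length. Its orthogonal complement is the closed span of the elements $u_g-u_h$ with $|g|=|h|$. Thus Lemma~\ref{lem:radial} gives hypothesis (ii) of Proposition~\ref{prop:criterion} for $A=C$, while Lemma~\ref{lem:finite} gives hypothesis (i).
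\end{proof}

The results of \cite{pytlik,radulescu,CFRW} recalled in the introduction were not used, and we recover them as consequences.

\begin{cor}
The algebra $C$ is a singular masa of $M$. It is the unique maximal amenable subalgebra of $M$ containing any given diffuse subalgebra of $C$.
\end{cor}

\begin{proof}
We have $\norm{V^{*n}\delta_w}=K^{-n/2}$ for all $w\in X$, so $V^{*n}\to0$ strongly. By the Wold decomposition, $V$ is a direct sum of unilateral shifts. Hence $V+V^*$ has no eigenvalues and $C$ is diffuse. The second assertion now follows from the Theorem. If a unitary $u\in M$ normalizes $C$, then $C$ and $u$ generate an amenable algebra \cite{connes}, so $u\in C$. This applies in particular to the unitaries of $C'\cap M$, and the first assertion follows.
\end{proof}

\begin{rem}
Nothing is lost by considering only unital subalgebras. If $p\in C$ is a projection and $Q\subset pMp$ is amenable with $Q\cap Cp$ diffuse, then the Theorem applies to $Q\oplus C(1-p)$ and gives $Q\subset Cp$.
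\end{rem}

\begin{rem}
Wen \cite{wen} also describes the subalgebras, amenable or not, that have diffuse intersection with $C$. He deduces this description from the Theorem and general facts about free group factors, and that deduction is unchanged. His strong form of the AOP is bypassed here rather than reproved.
\end{rem}

\begin{rem}
The proof never requires that $s\neq s^{-1}$. It therefore applies to the radial subalgebra of $L(\Gamma)$ whenever $\Gamma$ is a free product of $r$ copies of $\mathbb{Z}$ and $r'$ copies of $\mathbb{Z}/2\mathbb{Z}$ with $3\leq 2r+r'<\infty$. One only has to replace $2N$ by the number $2r+r'$ of letters, so that $K\geq2$, and to take for $w_0$ any infinite reduced word that is not eventually periodic.
\end{rem}

\end{document}
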